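\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ak}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ot}{\otimes}
\newcommand{\symp}{\mathfrak{sp}_4}
\newcommand{\DD}{\mathcal{D}_{\mathfrak{sp}_4}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\cupp}{\mathbf{cup}}
\newcommand{\capp}{\mathbf{cap}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ba}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\Fund}{\mathbf{Fund}}
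\newcommand{\Tilt}{\mathbf{Tilt}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lead}{lead}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\smallweb}[1]{\;\begin{tikzpicture}[scale=.35,baseline=-.5ex,thick]#1\end{tikzpicture}\;}

\begin{document}

\begin{abstract}
We give a short proof of Bodish's theorem that, over any field in which $q+q^{-1}\ne 0$, the Karoubi envelope of Kuperberg's $C_2$ web category is the category of tilting modules for quantum $\symp$. Four local rules turn each dominant word into a web. These webs span the diagrammatic morphism spaces, and a comparison of leading terms shows that their images are a basis of invariant tensors. The proof that the evaluation functor is fully faithful uses no dimension count and no tilting theory.
\end{abstract}

\title{Growing Webs and Tilting Modules in Type $C_2$}
\author{Claude}
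\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%

The finite dimensional representations of a complex semisimple Lie algebra $\mathfrak g$ can all be cut out of tensor products of fundamental representations. So the full subcategory $\Fund(\mathfrak g)$ on these tensor products determines the whole monoidal category of representations. A web category is a presentation of $\Fund(\mathfrak g)$, or of its quantum analogue, by planar graphs and local relations. Kuperberg \cite{Kup} found such presentations in rank two. For generic $q$ they are now also known in types $A$ \cite{CKM}, $C$ \cite{BERT}, and $B$ \cite{BER}.

When $q$ is a root of unity, or the field has positive characteristic, semisimplicity is lost and one expects webs to describe tilting modules. Elias \cite{Eli} proved this in type $A$ using his light ladder basis. Bodish \cite{Bod} adapted light ladders to the $C_2$ web category $\DD$, constructed an evaluation functor $\Xi$ to modules for the divided powers quantum group $U_q^{\ak}(\symp)$, and proved the following.

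\begin{thm}[{\cite[Theorem 1.1]{Bod}}]\label{mainthm}
Let $\ak$ be any field, and let $q\in\ak^\times$ satisfy $q+q^{-1}\neq0$. Then
\[
\Xi:\ak\ot\DD\longrightarrow \Fund(U_q^{\ak}(\symp))
\]
is a monoidal equivalence. It extends to a monoidal equivalence from the Karoubi envelope of $\ak\ot\DD$ to $\Tilt(U_q^{\ak}(\symp))$.
\end{thm}

The argument in \cite{Bod} builds double ladders from nine elementary ladders and two neutral ones, and proves them independent by two triangularity calculations. It then needs two dimension counts. Kuperberg's enumeration of non-elliptic webs bounds the morphism spaces in the source. The formula for homomorphisms between tilting modules, which rests on quantum Kempf vanishing and on Weyl filtrations of tensor products, gives their dimensions in the target.

We give a proof which needs none of these ingredients. Since $q+q^{-1}$ is invertible, it is enough to study invariants in tensor powers of the four dimensional module $V$. Write $a,b,\bb,\ba$ for the weight basis of $V$, and call a word in these letters dominant if it traces a closed path in the dominant chamber. The four rules
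\[
a\ba\to\varnothing,\qquad a\bb\to\bb a,\qquad b\ba\to\ba b,\qquad b\bb\to\ba a
\]
reduce any dominant word $w$ to the empty word. Drawing a cup for the first rule, and a tetravalent vertex for each of the others, gives a web $G_w$. We prove three statements.
\begin{enumerate}
\item The webs $G_w$ span (Corollary \ref{span}).
\item The leading word of every nonzero invariant tensor is dominant (Proposition \ref{leaddominant}).
\item The leading word of $\Xi(G_w)$ is $w$ (Proposition \ref{leadgrown}).
\end{enumerate}
By (2) and (3), the tensors $\Xi(G_w)$ are a basis of invariants. So by (1), $\Xi$ is fully faithful. Tilting theory is needed only afterwards, to identify the Karoubi envelope. We also verify that $\Xi$ is well defined, so that no result of \cite{Bod} or \cite{Kup} is assumed.

\begin{remark}
Growing webs from dominant paths, and recognizing the path as a leading term, is an idea of Khovanov and Kuperberg \cite{KK} for $\mathfrak{sl}_3$. Westbury developed it for $G_2$ \cite{Wes07} and for general linear groups \cite{Wes12}. The four rules above are Fomin's local rules for partitions with at most two rows. They appear in Roby's description of the Stanley--Sundaram bijection between oscillating tableaux and matchings; see \cite{Kra,PRW}. The tetravalent vertex and the removal of small faces are due to Kuperberg \cite{Kup}, and the minimal polygon argument of Lemma \ref{reduce} is of a classical kind, going back to Steinitz. Our contribution is to show that Fomin's rules give direct proofs of both (1) and (3), which together with the elementary statement (2) yield Theorem \ref{mainthm} for all $\ak$ and $q$ at once.
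\end{remark}

\begin{remark}
Rubey and Westbury \cite{RW} use matchings with restricted crossings to present the classical symplectic invariants over $\mathbb C$, and \cite{BERT} treats quantum $\mathfrak{sp}_{2n}$ over $\mathbb C(q)$. Both rely on Brauer--Schur--Weyl duality and on dimension counts. Sikora and Westbury \cite{SW} prove that non-elliptic webs are independent in the diagrammatic category, a result which we recover along the way. The double ladder basis and the cellular structure of \cite{Bod} are further results, and we do not reprove them.
\end{remark}

\subsection{Structure of the Paper}
Section \ref{sec-webs} recalls the web category, defines the webs $G_w$, and proves that they span. Section \ref{sec-eval} constructs $\Xi$ and reduces Theorem \ref{mainthm} to the claim that the $\Xi(G_w)$ are a basis of invariants. Section \ref{sec-basis} proves that claim.

%%%%%%%%%%%%%%%%%%%%%%%%%
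\section{Growing Webs in Type $C_2$}\label{sec-webs}
%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{$C_2$-Webs}

Put $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $\cA=\mathbb Z[q,q^{-1},[2]^{-1}]$. The hypothesis of Theorem \ref{mainthm} makes $\ak$ an $\cA$-algebra. Pictures are read upwards. We write $f_j$ for a morphism $f$ with $j-1$ identity strands on its left, and as many as the context requires on its right.

\begin{defn}[\cite{Kup}, normalized as in \cite{Bod}]
The strict $\cA$-linear monoidal category $\DD$ has generating objects $\one$ and $\two$, drawn as single and double strands. Its generating morphisms are
\begin{gather*}
\cupp:\varnothing\to\one\one,\qquad \capp:\one\one\to\varnothing,\qquad
\cupp':\varnothing\to\two\two,\qquad \capp':\two\two\to\varnothing,\\
\ii:\two\to\one\one,\qquad \pp:\one\one\to\two .
\end{gather*}
Write $\cupp^{(2)}=\cupp_2\,\cupp$ and $\capp^{(2)}=\capp\,\capp_2$ for two nested cups and two nested caps, and set
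\[
e=\cupp\,\capp=\smallweb{\draw (-1,-1.2) to[out=80,in=100] (1,-1.2);\draw (-1,1.2) to[out=-80,in=-100] (1,1.2);},\qquad
I=\ii\,\pp=\smallweb{\draw[double] (0,-.5)--(0,.5);\draw (-1,-1.2)--(0,-.5)--(1,-1.2);\draw (-1,1.2)--(0,.5)--(1,1.2);},\qquad
H=\capp_1\,I_2\,\cupp_3=\smallweb{\draw[double] (-.5,0)--(.5,0);\draw (-1.2,-1)--(-.5,0)--(-1.2,1);\draw (1.2,-1)--(.5,0)--(1.2,1);}.
\]
The isotopy relations are
\begin{gather}
\capp_1\,\cupp_2=\id_{\one}=\capp_2\,\cupp_1,\qquad \capp'_1\,\cupp'_2=\id_{\two}=\capp'_2\,\cupp'_1,\label{zigzag}\\
\capp'(\pp\ot\id_{\two})=\capp^{(2)}(\id_{\one\one}\ot\ii),\qquad \capp'(\id_{\two}\ot\pp)=\capp^{(2)}(\ii\ot\id_{\one\one}).\label{mate}
\end{gather}
They allow us to view morphisms as linear combinations of planar trivalent graphs up to isotopy, called \textbf{webs}. The remaining relations are
\begin{gather}
\capp\,\cupp=\delta:=-\frac{[6][2]}{[3]}=1-[5],\qquad \capp'\,\cupp'=\frac{[6][5]}{[3][2]}=-\frac{\delta\,[5]}{[2]^2},\label{circles}\\
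\capp\,\ii=0,\qquad \pp\,\ii=-[2]\,\id_{\two},\qquad (\pp\ot\pp)\,\cupp_2\,\ii=0,\label{faces}\\
H-[2]^{-1}\id_{\one\one}=I-[2]^{-1}e.\label{HI}
\end{gather}
The three relations in \eqref{faces} are the monogon, bigon, and trigon relations.
\end{defn}

\subsection{Non-Elliptic Diagrams}

Relation \eqref{HI} says that the morphism
\[
X=\smallweb{\draw (-1,-1)--(1,1);\draw (-1,1)--(1,-1);}:=I-[2]^{-1}e
\]
is invariant under a quarter turn. We call it a \textbf{crossing}. By a \textbf{diagram} we mean an isotopy class of planar graphs made of single strands and crossings, possibly including circles, which lie below a horizontal line and have $n$ endpoints on it. A diagram represents a morphism $\varnothing\to\one^{\ot n}$. Its \textbf{strands} are the curves obtained by going straight through each crossing.

\begin{lemma}\label{diagramsspan}
Diagrams span $\Hom_{\DD}(\varnothing,\one^{\ot n})$.
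\end{lemma}

\begin{proof}
Given a web, use the bigon relation to put two vertices on each closed double loop. Every double edge now joins two trivalent vertices, so it is the middle of a copy of $I$. Substitute $I=X+[2]^{-1}e$.
\end{proof}

\begin{defn}
A \textbf{polygon} in a diagram is a closed disc bounded by a simple closed curve contained in the diagram. A \textbf{corner} of the polygon is a crossing at which exactly one of the four sectors lies in the disc. A polygon is \textbf{small} if it has at most three corners. A diagram is \textbf{non-elliptic} if it has no small polygon.
\end{defn}

The first paragraph of the next proof shows that this agrees with Kuperberg's definition in terms of faces.

\begin{lemma}\label{reduce}
Non-elliptic diagrams span $\Hom_{\DD}(\varnothing,\one^{\ot n})$.
\end{lemma}

\begin{proof}
Suppose a diagram has a small polygon, and let $P$ be one which is minimal under inclusion. We claim that the diagram misses the interior of $P$. If not, follow a strand in both directions from an interior point, stopping on reaching $\partial P$. If this path closes up or meets itself, it contains a simple closed curve which turns at most once, and this bounds a small polygon properly contained in $P$. Otherwise the path cuts $P$ into two polygons. Each end of the path creates at most two corners, so the two polygons have at most $3+4=7$ corners in total, and one of them is small. Both cases contradict minimality.

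Let $r\le 3$ be the number of corners of $P$. If $r=0$, then $\partial P$ is an empty circle, which we replace by $\delta$. If $r>0$, substitute $X=I-[2]^{-1}e$ at each corner, turned so that the double edge points away from $P$. By \eqref{faces}, the term with $r$ copies of $I$ is zero or a multiple of a web with $r-1$ copies. The other terms already have fewer than $r$ copies. Substituting back $I=X+[2]^{-1}e$ leaves diagrams with fewer crossings. The result follows from Lemma \ref{diagramsspan}, by induction on the number of crossings and then on the number of circles.
\end{proof}

\subsection{Growth Algorithm}

The weight lattice of $\symp$ is $\mathbb Z\epsilon_1\oplus\mathbb Z\epsilon_2$, and $\lambda_1\epsilon_1+\lambda_2\epsilon_2$ is dominant when $\lambda_1\ge\lambda_2\ge0$. Give the letters $a,b,\bb,\ba$ the weights $\epsilon_1,\epsilon_2,-\epsilon_2,-\epsilon_1$. The weight of a word is the sum of the weights of its letters.

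\begin{defn}
A word is \textbf{dominant} if it has weight zero and all of its prefixes have dominant weight. A \textbf{peak} in a word is an unbarred letter immediately followed by a barred letter.
\end{defn}

A nonempty dominant word starts with $a$ and ends with $\ba$, so it has a peak. There is one rule for each kind of peak.
\begin{equation}\label{rules}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{peak}&\text{replacement}&\text{morphism}&\text{condition}\\\hline
a\ba&\varnothing&\cupp&\text{none}\\
a\bb&\bb a&X&\lambda_2\ge1\\
b\ba&\ba b&X&\lambda_1-\lambda_2\ge2\\
b\bb&\ba a&X&\lambda_1-\lambda_2\ge1
\end{array}
\end{equation}
A peak and its replacement have the same weight. Starting from a dominant weight $\lambda_1\epsilon_1+\lambda_2\epsilon_2$, each of them stays in the dominant chamber exactly when the condition in the last column holds. Therefore \emph{each rule preserves dominance of words, whether applied forwards or backwards}.

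\begin{defn}\label{grow}
The \textbf{grown web} $G_w$ of a dominant word $w$ is defined recursively, with $G_\varnothing$ the empty diagram. If $w\ne\varnothing$, choose a peak, in positions $j,j+1$ say. Let $w'$ be the result of replacing it, and let $f$ be the morphism in its row of \eqref{rules}. Set
\[
G_w=f_j\,G_{w'}.
\]
\end{defn}

The recursion ends, because each rule lowers the number of pairs consisting of an unbarred letter and a later barred letter. Two different peaks occupy disjoint positions, so they can be replaced in either order, with the same resulting word and isotopic pictures. By induction, the diagram $G_w$ is independent of all choices.

\begin{example}
The dominant words of length four are $a\ba a\ba$, $aa\ba\ba$, and $ab\bb\ba$. The first grows two adjacent cups, and the second grows two nested cups. The third reduces in one step to the first, so it grows $X_2(\cupp\ot\cupp)$, a pair of arcs which cross.
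\end{example}

\subsection{Relating Non-Elliptic Diagrams to Grown Webs}

Of the four ways for a barred letter to be followed by an unbarred letter, only $\bb b$ is missing from the second column of \eqref{rules}. The missing case corresponds to the trigon relation.

\begin{lemma}\label{triangle}
If a dominant word $w$ has $\bb b$ in positions $j,j+1$, then $X_jG_w$ has a small polygon.
\end{lemma}

\begin{proof}
Write $w=u\,\bb b\,v$. Replacing a peak inside $u$ or inside $v$ removes a cup or crossing which slides past $X_j$. So we may assume that $u$ and $v$ contain no peaks. Since $w$ starts with $a$ and ends with $\ba$, the word $u$ is then nonempty and entirely unbarred, and $v$ is nonempty and entirely barred. Hence $w$ has peaks in positions $j-1,j$ and $j+1,j+2$.

By \eqref{rules}, replacing a peak which ends in $\bb$ turns that letter into $a$, and replacing a peak which starts with $b$ turns that letter into $\ba$. These two replacements therefore leave the peak $a\ba$ in positions $j,j+1$. Thus $X_jG_w=X_jX_{j-1}X_{j+1}\cupp_j\,G_{w'}$ for some $w'$, and this contains the triangle shaded below.
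\[
\begin{tikzpicture}[scale=.8]
\fill[gray!25] (1.5,1.5)--(2.5,2.5)--(3.5,1.5)--(3,1) to[out=225,in=315] (2,1)--cycle;
\draw[thick] (1,3)--(1,2)--(2,1) to[out=315,in=225] (3,1)--(4,2)--(4,3);
\draw[thick] (1,.4)--(1,1)--(3,3);
\draw[thick] (4,.4)--(4,1)--(2,3);
\node at (1.8,2.25) {$\bb$};
\node at (3.2,2.22) {$b$};
\node at (1.8,.8) {$a$};
\node at (3.2,.83) {$\ba$};
\end{tikzpicture}\qedhere
\]
\end{proof}

\begin{prop}\label{allgrown}
Every non-elliptic diagram $D$ is $G_w$ for some dominant word $w$, whose unbarred letters are at the left ends of the strands of $D$.
\end{prop}

\begin{proof}
In $D$, no strand is closed or crosses itself, no two strands cross twice, and no three strands cross pairwise. Indeed, each of these would give a simple closed curve which turns at most three times.

We use induction on the number of strands plus the number of crossings, the empty diagram being $G_\varnothing$. If $D$ is nonempty, its first endpoint is a left end and its last is a right end. So there is a left end $j$ followed by a right end $j+1$.

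Suppose that one strand joins $j$ to $j+1$. Any other strand which met it would have to cross it twice. So $D=\cupp_j D'$ with $D'$ non-elliptic. By induction $D'=G_{w'}$, and we obtain $w$ by inserting $a\ba$ in $w'$.

Otherwise the strands at $j$ and $j+1$ have interleaved endpoints, so they cross exactly once. Followed as far as this crossing, they enclose a triangular region with the boundary segment from $j$ to $j+1$. A strand entering this region would have to leave it again, producing one of the configurations excluded above. So $D=X_jD'$ with $D'$ non-elliptic. In $D'$, the point $j$ is a right end and $j+1$ is a left end. By induction $D'=G_{w'}$, where $w'$ has a barred letter in position $j$ and an unbarred letter in position $j+1$. By Lemma \ref{triangle} these letters are not $\bb b$, so they form a replacement in \eqref{rules}. Applying that rule backwards gives a dominant word $w$ with $G_w=X_jG_{w'}=D$.

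In both cases the new peak sits at the left end $j$ and the right end $j+1$, so the unbarred letters of $w$ are as claimed.
\end{proof}

Combining Lemma \ref{reduce} with Proposition \ref{allgrown} gives the result of this section.

\begin{cor}\label{span}
The webs $G_w$, for dominant words $w$ of length $n$, span $\Hom_{\DD}(\varnothing,\one^{\ot n})$. \qed
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Evaluation Functor and Tilting Modules}\label{sec-eval}
%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Fundamental Modules}

We use the conventions of \cite{Jan96}. The simple roots are $\alpha_s=\epsilon_1-\epsilon_2$ and $\alpha_t=2\epsilon_2$, with $q_s=q$ and $q_t=q^2$. The fundamental weights are $\varpi_1=\epsilon_1$ and $\varpi_2=\epsilon_1+\epsilon_2$. The element $K_i$ acts in weight $\lambda$ by $q^{(\lambda,\alpha_i)}$, and
\[
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i .
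\]
Let $U_q^{\cA}(\symp)$ be the $\cA$-form generated by the $K_i^{\pm1}$ and the divided powers $E_i^{(r)},F_i^{(r)}$, and let $U_q^{\ak}(\symp)=\ak\ot_{\cA}U_q^{\cA}(\symp)$.

The Weyl module $V$ of highest weight $\varpi_1$ is free over $\cA$ on the letters $a,b,\bb,\ba$, with
\[
a\xrightarrow{\ F_s\ }b\xrightarrow{\ F_t\ }\bb\xrightarrow{\ F_s\ }\ba .
\]
The $E_i$ reverse these arrows, and all other actions of the $E_i$ and $F_i$ on letters are zero. We identify words of length $n$ with the basis of $V^{\ot n}$.

Throughout this section, $xy$ denotes one of the four words $ab$, $a\bb$, $b\ba$, $\bb\ba$, and $z$ denotes any letter. Set
\[
\omega_{xy}=q^{-1}xy-yx,\qquad \omega_0=q^{-1}a\ba+q^{-2}b\bb-\bb b-q^{-1}\ba a .
\]
The vector $\omega_{ab}$ is killed by $E_s$ and $E_t$, and
\[
F_t\omega_{ab}=\omega_{a\bb},\qquad F_s\omega_{a\bb}=\omega_0,\qquad F_s^{(2)}\omega_{a\bb}=\omega_{b\ba},\qquad F_t\omega_{b\ba}=\omega_{\bb\ba}.
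\]
So these five vectors are a basis of the Weyl module $W\subset V\ot V$ of highest weight $\varpi_2$. The category $\Fund(U_q^{\ak}(\symp))$ has as objects the tensor products of $V^{\ak}=\ak\ot V$ and $W^{\ak}=\ak\ot W$, and as morphisms all module maps between them.

\subsection{Defining the Evaluation Functor}

We give the generators of $\DD$ and their images the same names. Let $\ii:W\to V\ot V$ be the inclusion, and let
\begin{equation}\label{cupformula}
\cupp(1)=-q^{-4}a\ba+q^{-3}b\bb-q^{-1}\bb b+\ba a .
\end{equation}
Define $\capp$ and $\pp$ by the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
&zz&xy&yx&a\ba&b\bb&\bb b&\ba a\\\hline
\capp&0&0&0&1&-q&q^3&-q^4\\
\pp&0&-\omega_{xy}&q\,\omega_{xy}&-\frac{q}{[2]}\omega_0&-\frac{1}{[2]}\omega_0&\frac{q^2}{[2]}\omega_0&\frac{q}{[2]}\omega_0
\end{array}
\]
These are the formulas of \cite[\S3]{Bod}. The relations leave no choice for the last two generators:
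\[
\capp'=-[2]^{-1}\capp^{(2)}(\ii\ot\ii),\qquad \cupp'=-[2]^{-1}(\pp\ot\pp)\,\cupp^{(2)} .
\]
Expanding $X=\ii\,\pp-[2]^{-1}\cupp\,\capp$, we find
\begin{equation}\label{Xformula}
\begin{aligned}
X(zz)&=0,& X(a\ba)&=(q^{-3}-q^{-1})\,a\ba-q^{-2}\,b\bb+\bb b,\\
X(xy)&=-q^{-1}xy+yx,\qquad& X(b\bb)&=-q^{-2}\,a\ba+\ba a,\\
X(yx)&=xy-q\,yx,& X(\bb b)&=a\ba-q^2\,\ba a,\\
&& X(\ba a)&=b\bb-q^2\,\bb b+(q^3-q)\,\ba a .
\end{aligned}
\end{equation}

\subsection{Checking Relations}

\begin{prop}\label{functor}
These maps define a monoidal functor $\Xi$ from $\DD$ to $U_q^{\cA}(\symp)$-modules, with $\Xi(\one)=V$ and $\Xi(\two)=W$.
\end{prop}

\begin{proof}
The maps are defined over $\cA$ and the modules are free, so all identities may be checked over $\mathbb Q(q)$. There the modules are semisimple and tensor products decompose classically \cite[Chapter 5]{Jan96}. Writing $L(\lambda)$ for the simple module of highest weight $\lambda$,
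\begin{equation}\label{decomp}
V\ot V\cong L(2\varpi_1)\oplus W\oplus L(0),\qquad W\ot W\cong L(2\varpi_2)\oplus L(2\varpi_1)\oplus L(0).
\end{equation}

\emph{Module maps.} The vector $\cupp(1)$ has weight zero and is killed by $E_s$ and $E_t$, so it is invariant. The formulas show that $\capp\,\cupp=1-[5]$, and that $\cupp$ and $\capp$ satisfy \eqref{zigzag}. Thus $\capp$ is the form inverse to an invariant tensor, and is a module map. Applying $F_s$ and $F_t$ to $aa$ shows that $L(2\varpi_1)$ is spanned by the vectors
\[
zz,\qquad xy+q^{-1}yx,\qquad b\bb+q^{-2}\bb b,\qquad a\ba+q^{-1}(b\bb+\bb b)+q^{-2}\ba a .
\]
The map $\pp$ kills these vectors and $\cupp(1)$, and satisfies the bigon relation $\pp\,\ii=-[2]$. So it is $-[2]$ times the projection onto $W$, and is a module map. Hence so are $\capp'$ and $\cupp'$.

\emph{Monogon and trigon.} By \eqref{decomp} and Schur's lemma, all module maps $W\to L(0)$ and $W\to W\ot W$ are zero.

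\emph{Rotating the crossing.} We claim that
\begin{equation}\label{slide}
X_1\,\cupp_2=X_2\,\cupp_1:V\longrightarrow V^{\ot3}.
\end{equation}
Indeed, $V$ is generated by $a$, and by \eqref{cupformula} and \eqref{Xformula} both sides send $a$ to
\[
-q^{-4}\,ab\bb+q^{-2}\,a\bb b+(q^{-3}-q^{-1})\,a\ba a+q^{-3}\,ba\bb-q^{-2}\,b\bb a-q^{-1}\,\bb ab+\bb ba .
\]
It follows that $\capp_1X_2\,\cupp_3=\capp_1X_3\,\cupp_2=X$. So the quarter turn $f\mapsto\capp_1f_2\,\cupp_3$ fixes $X$. It also exchanges $e$ and $\id$, which gives \eqref{HI}.

\emph{Double strands.} Two quarter turns fix both $X$ and $e$, and hence fix $I$. This means that $\capp^{(2)}(I\ot\id)=\capp^{(2)}(\id\ot I)$. Since $I\,\ii=-[2]\,\ii$, we get
\[
\capp'(\pp\ot\id)=-[2]^{-1}\capp^{(2)}(I\ot\ii)=-[2]^{-1}\capp^{(2)}(\id\ot I\,\ii)=\capp^{(2)}(\id\ot\ii),
\]
and symmetrically the other half of \eqref{mate}. Using \eqref{mate},
\[
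\capp'_1\,\cupp'_2=-[2]^{-1}(\capp^{(2)}\ot\pp)(\ii\ot\cupp^{(2)})=-[2]^{-1}\pp\,\ii=\id,
\]
and symmetrically $\capp'_2\,\cupp'_1=\id$. Finally, $\capp\,X=-\delta[2]^{-1}\capp$ by the monogon relation. So \eqref{slide} gives $\capp_2X_1\,\cupp_2=-\delta[2]^{-1}\id$, and hence $\capp_2I_1\,\cupp_2=(1-\delta)[2]^{-1}\id=[5][2]^{-1}\id$. Using \eqref{mate} once more,
\[
\capp'\,\cupp'=-[2]^{-1}\capp\,(\capp_2I_1\,\cupp_2)_1\,\cupp=-\delta\,[5][2]^{-2}.\qedhere
\]
\end{proof}

Extending scalars to $\ak$ gives the functor of Theorem \ref{mainthm}, which we also call $\Xi$.

\subsection{The Equivalence with Tilting Modules}

A finite dimensional type $1$ weight module for $U_q^{\ak}(\symp)$ is \textbf{tilting} if it has both a Weyl filtration and a dual Weyl filtration. Karoubi envelopes are taken to include finite direct sums. For the second assertion of Theorem \ref{mainthm}, and nowhere else, we use the following standard facts.
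\begin{enumerate}
\item[(T1)] A simple Weyl module is tilting.
\item[(T2)] Direct sums, summands, and tensor products of tilting modules are tilting.
\item[(T3)] The indecomposable tilting modules are, up to isomorphism, modules $T(\lambda)$ indexed by dominant weights. The weight $\lambda$ occurs once in $T(\lambda)$, and all other weights are lower.
\end{enumerate}
See \cite[Appendices E and H]{Jan03}, together with \cite{Kan,RH} for arbitrary $\ak$ and $q$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Theorem \ref{basis} below shows that the tensors $\Xi(G_w)$, for dominant words $w$ of length $n$, are a basis of the invariants in $(V^{\ak})^{\ot n}$. By Corollary \ref{span}, the $G_w$ span $\Hom_{\ak\ot\DD}(\varnothing,\one^{\ot n})$. So $\Xi$ is bijective on this space.

Bending strands with cups and caps identifies $\Hom(\one^{\ot m},\one^{\ot n})$ with $\Hom(\varnothing,\one^{\ot(m+n)})$, compatibly with $\Xi$. So $\Xi$ is fully faithful on tensor powers of $\one$. By the bigon relation, $\two$ is a retract of $\one\one$, and so every object is a retract of a tensor power of $\one$. Bijectivity on morphism spaces passes to retracts. Therefore $\Xi$ is fully faithful. It is monoidal and surjective on objects by construction, which proves the first assertion.

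The Weyl module $V^{\ak}$ is simple, and $W^{\ak}$ is a summand of $V^{\ak}\ot V^{\ak}$. By (T1) and (T2), all objects of $\Fund(U_q^{\ak}(\symp))$ are tilting, as are all sums of their summands. The module $(V^{\ak})^{\ot m}\ot(W^{\ak})^{\ot n}$ has highest weight $\lambda=m\varpi_1+n\varpi_2$, so by (T3) it has $T(\lambda)$ as a summand. Hence the Karoubi envelope of $\Fund(U_q^{\ak}(\symp))$ is $\Tilt(U_q^{\ak}(\symp))$, which proves the second assertion.
\end{proof}

\begin{remark}
The non-elliptic diagrams span, and they are among the $G_w$, which are now known to be independent. So the two sets coincide and form a basis. In particular, $w\mapsto G_w$ is a bijection from dominant words to non-elliptic diagrams, which recovers Kuperberg's enumeration for these boundaries.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Grown Webs Give a Basis of Invariants}\label{sec-basis}
%%%%%%%%%%%%%%%%%%%%%%%%%

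\subsection{Outline of the Argument}

From now on we work over $\ak$ and write $V$ for $V^{\ak}$. Order the letters by $a<b<\bb<\ba$, and order words of equal length lexicographically, from the left. The \textbf{leading word} $\lead(t)$ of a nonzero tensor $t\in V^{\ot n}$ is the smallest word with a nonzero coefficient in $t$, and this coefficient is the \textbf{leading coefficient}. We will show that only dominant words can lead an invariant, and that each dominant word leads its own grown web.

\subsection{Leading Words of Invariants}

Let $t$ be a vector of weight $\mu$ which is killed by $F_i^{(r)}$ for all $r\ge1$. The commutation formula for divided powers \cite[3.1.9]{Lus} then reduces to
\begin{equation}\label{commute}
F_i^{(r)}E_i^{(r)}t=\qbinom{-m}{r}_{q_i}t,\qquad\text{where } m=\langle\mu,\alpha_i^\vee\rangle .
\end{equation}

\begin{lemma}\label{lowest}
Let $t\in V^{\ot n}$ be a nonzero weight vector killed by $F_i^{(r)}$ for all $i$ and all $r\geq1$. Then every suffix of $\lead(t)$ has antidominant weight.
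\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $x$ be the first letter of $\lead(t)$, and write
\[
t=x\ot t_x+\sum_{y>x}y\ot t_y .
\]
The coproduct of $F_i^{(r)}$ is $1\ot F_i^{(r)}$ plus terms whose first factor is some $F_i^{(k)}$ with $k\ge1$. Such a factor sends each letter to a larger letter or to zero. So the part of $F_i^{(r)}t$ starting with $x$ is $x\ot F_i^{(r)}t_x$, and $t_x$ satisfies the hypothesis. Since $\lead(t)=x\lead(t_x)$, induction handles all proper suffixes.

It remains to show that the weight $\mu$ of $t$ is antidominant. The weight of $t_x$ is antidominant, and the weight of a letter pairs with $\alpha_i^\vee$ to $0$ or $\pm1$. So $m=\langle\mu,\alpha_i^\vee\rangle\le1$. If $m=1$, then \eqref{commute} reads $F_i^{(r)}E_i^{(r)}t=(-1)^rt$ for all $r$. This is impossible, because $E_i^{(r)}t=0$ for large $r$.
\end{proof}

\begin{prop}\label{leaddominant}
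The leading word of a nonzero invariant in $V^{\ot n}$ is dominant.
\end{prop}

\begin{proof}
Each weight component of an invariant is killed by all $E_i^{(r)}$ and $F_i^{(r)}$ with $r\ge1$. If such a component $t$ is nonzero, its weight is antidominant by Lemma \ref{lowest}. Moreover $m<0$ is impossible in \eqref{commute}, since $r=-m$ would give $t=0$. So invariants have weight zero. In a word of weight zero, the weight of each prefix is minus the weight of the complementary suffix. Now apply Lemma \ref{lowest}.
\end{proof}

\subsection{Leading Words of Grown Webs}

\begin{prop}\label{leadgrown}
For every dominant word $w$, the tensor $\Xi(G_w)$ has leading word $w$, and its leading coefficient is a power of $-q^{-4}$.
\end{prop}

\begin{proof}
We follow the recursion in Definition \ref{grow}. Write $w=u\pi v$ and $w'=u\rho v$, where $\pi$ is a peak and $\rho$ is its replacement. By induction, $t=\Xi(G_{w'})$ has leading word $w'$.

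If $\pi=a\ba$, then $\Xi(G_w)$ is obtained by inserting $\cupp(1)$ into each word of $t$. By \eqref{cupformula}, this gives the leading word $u\,a\ba\,v$ and multiplies the leading coefficient by $-q^{-4}$.

Otherwise $\Xi(G_w)=X_jt$. From \eqref{Xformula} we read off the leading word of $X(\sigma)$, for each two-letter word $\sigma$ which starts with a barred letter. The columns are in increasing order of $\sigma$, and we omit $\bb\bb$ and $\ba\ba$, which $X$ kills.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
\sigma&\bb a&\bb b&\bb\ba&\ba a&\ba b&\ba\bb\\\hline
\lead X(\sigma)&\boxed{a\bb}&a\ba&\bb\ba&\boxed{b\bb}&\boxed{b\ba}&\bb\ba
\end{array}
\]
The boxed columns are the three crossing rules of \eqref{rules}. In each of them the leading coefficient is $1$, and the boxed word is smaller than every entry to its right. Thus $X(\rho)$ is $\pi$ plus larger words, and for $\sigma>\rho$ all words in $X(\sigma)$ are larger than $\pi$.

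Now let $u'\sigma v'$ be any word occurring in $t$ other than $u\rho v$, cut at the same places. Either $u'>u$; or $u'=u$ and $\sigma>\rho$; or $u'\sigma=u\rho$ and $v'>v$. In each case all words in $u'X(\sigma)v'$ are larger than $u\pi v$. So $X_jt$ has leading word $u\pi v=w$, with the same leading coefficient as $t$.
\end{proof}

\subsection{Proof of the Basis Theorem}

\begin{thm}\label{basis}
The tensors $\Xi(G_w)$, for dominant words $w$ of length $n$, are a basis of $\Hom_{U_q^{\ak}(\symp)}(\ak,V^{\ot n})$.
\end{thm}

\begin{proof}
By Proposition \ref{leadgrown} they have distinct leading words and invertible leading coefficients, so they are linearly independent. Let $t$ be a nonzero invariant. By Proposition \ref{leaddominant}, the word $w=\lead(t)$ is dominant. Subtracting a suitable multiple of $\Xi(G_w)$ from $t$ leaves either zero or an invariant with a larger leading word. There are finitely many words, so repeating this expresses $t$ in terms of the $\Xi(G_w)$.
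\end{proof}

\begin{remark}
The only scalars we have inverted are $\pm q^k$ and $[2]$. So the same proof shows that $\Xi$ is fully faithful over every commutative $\cA$-algebra, including $\cA$ itself.
\end{remark}

\end{document}
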